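# Min-max correlation clustering by deleting edges that lie in few triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heidrich, Irmai and Andres proved that min-max correlation clustering on complete graphs has a 4-approximation computable in time $O(n^2+n\delta^2)$, where $\delta$ is the maximum positive degree. We show that it suffices to delete the positive edges that lie in few triangles and return the connected components, using the best threshold. The analysis rests on two set inclusions. We also give a short proof of the factor 3 of Cao, Roche and Su, replacing their main structural argument by one use of the triangle inequality. This yields a deterministic 3-approximation in time $O((n+m)\log(\delta+2))$, where $m$ is the number of positive edges.

## 1. Introduction

Let $G=(V,E)$ be the graph of positive edges of a complete signed graph. It has $n$ vertices, $m$ edges and maximum degree $\delta$. Let $N_v$ be the closed neighborhood of $v$, so that $v\in N_v$.

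In a partition of $V$, a vertex $v$ lying in the part $K$ has *disagreement* $|N_v\triangle K|$. The *cost* of the partition is the largest disagreement of a vertex, and $\mathrm{OPT}$ is the least cost of a partition. The partition into singletons shows that $\mathrm{OPT}\le\delta$.

Running times are for a RAM with $G$ given by adjacency lists. Converting from an adjacency matrix adds $O(n^2)$.

### Previous results

Puleo and Milenkovic [8] introduced the problem and gave a 48-approximation by LP rounding. The factor was improved to 7 by Charikar, Gupta and Schwartz [3], and to 5 by Kalhan, Makarychev and Zhou [7]. Davies, Moseley and Newman [5] gave a combinatorial 40-approximation. The theorem we reprove came next.

> **Theorem (Heidrich, Irmai and Andres [6]).** A partition of cost at most $4\,\mathrm{OPT}$ can be computed in time $O(n^2+n\delta^2)$.

Cao, Roche and Su [2] later obtained factor 3 in deterministic time $O(m\delta\log\delta\log n)$, and factor $3+\varepsilon$ in randomized time $O(m\log^2 n/\varepsilon^2)$. To my knowledge, 3 remains the best factor (see also [9]), and the arguments in [6] and [2] are the simplest known for factors 4 and 3.

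### What is new

For an integer $t\ge 0$, define a partition $\Pi_t$ as follows:

> Delete every edge $uv$ of $G$ with $|N_u\cap N_v|\le 2t$, and take the connected components.

Neighborhoods always refer to the original graph. An edge $uv$ lies in exactly $|N_u\cap N_v|-2$ triangles, so this is single-linkage clustering by triangle counts.

**Theorem 1.** *The cheapest of $\Pi_0,\dots,\Pi_\delta$ has cost at most $4\,\mathrm{OPT}$. It can be found in time $O((n+m)(\delta+1))$.*

Since $m\le n\delta/2$, this time is $O(n+n\delta^2)$. Theorem 1 therefore gives the theorem of [6] at full strength. Its entire proof is Section 2.

**Theorem 2.** *A partition of cost at most $3\,\mathrm{OPT}$ can be computed deterministically in time $O((n+m)\log(\delta+2))$.*

The factor 3 and the pivoting scheme in Theorem 2 are due to [2]. The short analysis and the running time are new. Its proof, in Section 4, is independent of Theorem 1. Neither proof uses any outside result.

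## 2. Proof of Theorem 1

Let $d=\mathrm{OPT}\le\delta$. We show that $\Pi_d$ has cost at most $4d$.

Fix an optimal partition. Let $C_v$ be the cluster of $v$ in it, and put $D_v=N_v\triangle C_v$, so that $|D_v|\le d$. Outside $D_u\cup D_v$, the sets $N_u$ and $N_v$ coincide with $C_u$ and $C_v$. Hence

$$N_u\cap N_v\subseteq D_u\cup D_v\qquad\text{if } C_u\ne C_v, \tag{1}$$

$$N_v\cup C_v\subseteq (N_u\cap N_v)\cup D_u\cup D_v\qquad\text{if } C_u=C_v. \tag{2}$$

Let $v$ be any vertex and let $K$ be its component in $\Pi_d$. By (1), every edge between different optimal clusters is deleted, so $K\subseteq C_v$.

- If no edge from $v$ into $C_v$ is deleted, then $N_v\cap C_v\subseteq K\subseteq C_v$. Thus $N_v\triangle K\subseteq D_v$, which has size at most $d$.
- If some edge $vu$ with $u\in C_v$ is deleted, then $|N_u\cap N_v|\le 2d$. By (2), $|N_v\triangle K|\le|N_v\cup C_v|\le 2d+d+d=4d$.

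*Running time.* For each edge $uv$, compute $|N_u\cap N_v|$ in time $O(\delta)$ by marking one adjacency list and scanning the other. For each of the $\delta+1$ thresholds, a graph search finds the components in time $O(n+m)$. One more pass over the lists gives all the disagreements, since $|N_v\triangle K|=|N_v|+|K|-2|N_v\cap K|$. ∎

## 3. Comparison with the earlier proof

The proof in [6] is presented through a lower-bound construction, which can be removed (see the summary in the technical overview of [2]). Three steps then remain.

1. Prove one rule that forces two vertices together and another that forces them apart.
2. Deduce that if $|N_v|>4\,\mathrm{OPT}$, then the optimal cluster of $v$ is exactly $\{u:|N_u\cap N_v|>|N_v|/2\}$.
3. Extract such sets one at a time, testing each for overlap with earlier sets and for excessive disagreement. Show that a failed test certifies the current partition as a 4-approximation.

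The inclusions (1) and (2) are the counterpart of step 1, and both express the single fact that $N_v$ equals $C_v$ outside $D_v$. Steps 2 and 3 are replaced by the two bullet points of Section 2. No optimal cluster has to be identified, and vertices are not divided into high and low degree. The algorithm has no processing order, conflict test or stopping rule, and it never compares the neighborhoods of non-adjacent vertices.

The common-neighbor rule expressed by (1) is known. It appears in [6], and earlier in work on locally bounded cluster editing; see Abu-Khzam [1, Section 4], who also has a rule close to (2). Heidrich, Irmai and Andres even form the components of an all-pairs common-neighbor graph for their lower bound, but they neither output that partition nor bound its cost. Deleting edges by a neighborhood test and taking components has also been used for the min-sum objective [4].

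The new observation is that the components already are a 4-approximation. A vertex can do worse than in the optimum only by losing an edge inside its own optimal cluster, and that one edge bounds its disagreement.

## 4. Proof of Theorem 2

Given an integer guess $d\ge 0$, call a vertex $v$ *high* if $|N_v|>3d$. The following procedure is a variant of the algorithm of [2]. Tests like the one in step 3 appear in [1] and [2].

**Pivot$(d)$.** Start with $U=V$. While $U$ contains a high vertex, perform this round:

1. Choose $p\in U$ with $|N_p|$ maximum. In particular, $p$ is high.
2. Let $B=\{u\in U\cap N_p:\ |N_u\triangle N_p|\le 2d\}$. If $|N_p\setminus B|>d$, stop and report failure.
3. Let $A=B\cup\{u\in U:\ u\text{ is high and }|N_u\cap B|>d\}$. Output $A$ as a cluster and remove it from $U$.

Finally, output the remaining vertices as singletons. The procedure terminates because $p\in B$.

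**Lemma 3.** *If $d\ge\mathrm{OPT}$, then Pivot$(d)$ does not fail, and its output has cost at most $3d$.*

*Proof.* Fix an optimal partition with clusters $C_v$, so that $|N_v\triangle C_v|\le d$ for all $v$. Call an optimal cluster *large* if it has more than $2d$ vertices. A high vertex $u$ has $|N_u\cap C_u|>2d$, so its cluster is large.

By the triangle inequality, $|N_u\triangle N_p|$ differs from $|C_u\triangle C_p|$ by at most $2d$. For large clusters, the latter number is either $0$ or more than $4d$. Therefore

$$\text{if $C_u$ and $C_p$ are large, then}\qquad |N_u\triangle N_p|\le 2d\iff C_u=C_p. \tag{3}$$

We maintain the invariant that $C_u\subseteq U$ for every high $u\in U$. It holds initially.

Consider a round, and put $C=C_p\subseteq U$. By (3), $B$ contains $N_p\cap C$ and meets no large cluster other than $C$. In particular, $|N_p\setminus B|\le|N_p\setminus C|\le d$, so the round does not fail. Now let $u\in U$ be high.

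- If $u\in C$, then $|N_u\cap B|\ge|N_u\cap C|-|C\setminus N_p|>2d-d=d$.
- If $u\notin C$, then $B$ misses $C_u$, so $|N_u\cap B|\le|N_u\setminus C_u|\le d$.

Thus $A$ consists of $B$ together with all high vertices of $C$. It meets no other large cluster, so the invariant is preserved.

We have $N_p\cap C\subseteq A\subseteq N_p\cup C$, and hence $N_p\triangle A\subseteq N_p\triangle C$. Every $u\in A$ satisfies $|N_u\triangle N_p|\le 2d$, by the definition of $B$ or by (3). Therefore

$$|N_u\triangle A|\le|N_u\triangle N_p|+|N_p\triangle A|\le 2d+d=3d.$$

A vertex $v$ left over at the end is not high, so its disagreement is $|N_v|-1<3d$. ∎

Statement (3) replaces the main structural result of [2], the "no stealing" theorem (Theorem 3.9 of the arXiv version). That theorem is proved there by three lemmas and a case distinction on the size of a triple intersection of neighborhoods. Comparing the clusters themselves makes those cases unnecessary.

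**Lemma 4.** *For every integer $d\ge0$, Pivot$(d)$ runs in time $O(n+m)$.*

*Proof.* Bucket-sort the vertices by degree. All pivots are then found in one pass through the sorted list.

Consider a round, and let $k=|N_p|>3d$. For step 2, mark $N_p$ and scan the list of each $u\in U\cap N_p$. For step 3, scan $N_b$ for each $b\in B$, incrementing a counter at each vertex met. Only vertices met in this scan can pass the test. Afterwards, reset the marks and counters that were touched.

A failing round takes time $O(n+m)$, and there is at most one. Any other round takes time $O(k^2)$, because every $u\in U$ has $|N_u|\le k$. In such a round $|B|\ge k-d>2k/3$, and each $b\in B$ has $|N_b|\ge k-2d>k/3$. Hence

$$k^2\le\frac92\sum_{b\in B}|N_b|.$$

The sets $B$ of different rounds are disjoint, and $\sum_{v\in V}|N_v|=n+2m$. The total time is therefore $O(n+m)$. ∎

*Proof of Theorem 2.* Call $d$ *accepted* if Pivot$(d)$ returns a partition of cost at most $3d$. By Lemma 4 and one pass to evaluate the cost, this can be tested in time $O(n+m)$. By Lemma 3, every $d\ge\mathrm{OPT}$ is accepted.

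Run a binary search starting from $\ell=-1$ and $h=\delta$. While $h-\ell>1$, test $d=\lfloor(\ell+h)/2\rfloor$. Set $h=d$ if $d$ is accepted, and $\ell=d$ otherwise. Throughout, $\ell<\mathrm{OPT}$ and $h$ is accepted.

After $O(\log(\delta+2))$ tests we have $h=\ell+1\le\mathrm{OPT}$. Then Pivot$(h)$ returns a partition of cost at most $3h\le3\,\mathrm{OPT}$. ∎
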